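# On the joint statistics of configuration-space distances at criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard deviation of the Hamming distance $r_H$ between two sampled configurations scales at an Ising critical point as $L^{-2\beta/\nu}$, provided that the magnetization vanishes and $4\beta/\nu<d$. We lift both restrictions and extend the analysis from the variance to the joint distribution of all distances. Given power-law correlations, products of distances around an $n$-gon scale as $L^{-2n\beta/\nu}$ whenever $2\beta/\nu<d(1-1/n)$. For every classical or transverse-field Ising ferromagnet, we prove that the normalized distances become independent Gaussians if and only if a single triangle correlator vanishes. This identifies $4\beta/\nu=d$ as the exact threshold of nontrivial geometry. Under hyperscaling we determine all even moments up to order $L^d$, and the tails, on both sides of the threshold. For the transverse-field Ising model (TFIM) no scaling assumption is needed: the critical geometry is non-Gaussian on the ring, with tail exponent 4, and Gaussian in open boxes of every dimension $d\ge2$. Finally, the Fisher information of $P(r_H)$ on the critical ring is of order $L^2$ in the ordering basis and $L\log^2L$ in the transverse basis. This disproves, for the ground state, a conjectured basis independence.

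## I. Introduction

Continuous phase transitions are classified by an order parameter and by the exponents that govern its fluctuations. Simulations and quantum simulators deliver something more primitive, namely a list of sampled configurations. The Hamming distances between these samples can be computed without choosing an order parameter, and numerical studies show that they locate classical and quantum transitions [1,2].

Liu, Su, Yang, Ma and Cheng [3] explained this success by expressing the variance of the distance through two-point functions. They obtained $\sqrt{\mathrm{Var}(r_H)}\sim L^{-2\beta/\nu}$ for zero magnetization and $4\beta/\nu<d$. The two-dimensional TFIM violates this criterion, and their data could not separate the exponents $1.036$ and $1$. They asked what multi-configuration statistics could add. They also conjectured that the Fisher information of $P(r_H)$ scales in the same way in different measurement bases.

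Related results exist in other settings. Berg, Billoire and Janke [4] studied the equivalent replica overlap in the three-dimensional Ising model by simulation and scaling arguments. They found the same law for the width and proposed the tail exponent $d\nu/2\beta$. Junnila, Saksman and Webb [5] identified the continuum limit of the overlap field of the planar Ising model and bounded its moments and tails. Products around cycles are known estimators of covariance spectra [6]. For *Gaussian* vectors, triangles are known to decide whether inner products look independent [7], and square-summable correlations are the classical condition for Gaussian limits of quadratic forms [8]. Critical Ising spins need not be Gaussian, so these last results do not apply to them.

In this work we treat the joint law of the distances. In Sec. II we extend the scaling law to polygons, prove a necessary and sufficient criterion for Gaussian geometry in all Ising ferromagnets, and determine higher moments and tails. In Sec. III we apply these results to the TFIM in every dimension, without scaling assumptions. In Sec. IV we determine the Fisher information of the critical chain in two bases. All results are analytical, and the two longest proofs are in the appendices.

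## II. Polygons in configuration space, higher moments and criticality

### A. Distances and polygon correlators

Let $s^1,s^2,\dots\in\{\pm1\}^N$ be independent samples of a state measured in a fixed product basis. We write $\langle\cdot\rangle$ for the average over one sample and $\mathbb E$ for the average over all of them. The normalized distance $r_{ab}=r_H(s^a,s^b)$ is equivalent to the overlap

$$q_{ab}=1-2r_{ab}=\frac{s^a\cdot s^b}{N},\tag{1}$$

and we abbreviate $q=q_{12}$. The covariance matrix is $C_{ij}=\langle s_is_j\rangle-\langle s_i\rangle\langle s_j\rangle$, diagonal included.

On a lattice, $N=L^d$, $L$ is large, and $|i-j|$ is the distance in the maximum norm. The positive constants $c,K$ do not depend on $L$ and may change from line to line. The notation $f\asymp g$ means $cg\le f\le Kg$.

To remove the magnetization, pair each $s^a$ with a further independent sample $s^{\bar a}$ and set

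$$\tilde q_{ab}=r_{a\bar b}+r_{\bar ab}-r_{ab}-r_{\bar a\bar b}=\frac{u^a\cdot u^b}{N},\qquad u^a=\frac{s^a-s^{\bar a}}{\sqrt2}.\tag{2}$$

The vectors $u^a$ are independent, with mean zero and covariance $C$. Averaging over them one at a time gives the cycle identity [6]

$$W_n\equiv\mathbb E[\tilde q_{12}\tilde q_{23}\cdots\tilde q_{n1}]=N^{-n}\,\mathrm{Tr}\,C^n,\qquad n\ge2.\tag{3}$$

The polygon correlator $W_n$ is built from distances alone. If every $\langle s_i\rangle$ vanishes, $q$ can replace $\tilde q$ in Eq. (3), and $W_2=4\,\mathrm{Var}(r_H)$.

### B. Criticality of the polygon correlators

We start from the same physical input as Ref. [3].

**Assumption I (critical decay).** For some $0<\alpha<d$,

$$C_{ij}\asymp(1+|i-j|)^{-\alpha}.\tag{4}$$

Here $\alpha=2\beta/\nu$ at a conventional critical point, and $\alpha=\eta$ for quasi-long-range order.

The trace in Eq. (3) is a sum over closed paths $i_1,\dots,i_n$. Let $R=1,2,4,\dots$ be a dyadic scale.

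- *Upper bound.* Consider the paths whose longest step satisfies $R/2<1+\text{length}\le R$. That step has weight at most $KR^{-\alpha}$. Summing each of the other $n-1$ steps gives at most $KR^{d-\alpha}$. These paths therefore contribute at most $KNR^{n(d-\alpha)-d}$.
- *Lower bound.* For $R\le L/4$, take $R/2<1+|i_1-i_2|\le R$ and put the other points within distance $R-1$ of $i_1$. There are at least $cNR^{d(n-1)}$ such paths, each of weight at least $cR^{-n\alpha}$. Different $R$ give different paths.

Hence

$$\mathrm{Tr}\,C^n\asymp N\sum_{\text{dyadic }R\le L}R^{\,n(d-\alpha)-d}.\tag{5}$$

**Result 1.** *Under Assumption I, for any magnetization and fixed $n\ge2$,*

$$W_n\asymp\begin{cases}L^{-n\alpha},&\alpha<d(1-1/n),\\ N^{1-n}\log L,&\alpha=d(1-1/n),\\ N^{1-n},&\alpha>d(1-1/n).\end{cases}\tag{6}$$

The first line with $n=2$ is the law of Ref. [3]. Every exponent $2\beta/\nu<d$ is recovered by a large enough polygon, and triangles suffice for the two-dimensional TFIM.

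The law also survives a tilt of the measurement axis. In a spin-flip symmetric state, the covariance along $\cos\vartheta\,\hat\sigma^z+\sin\vartheta\,\hat\sigma^x$ is $\cos^2\!\vartheta\,C^z+\sin^2\!\vartheta\,C^x$. Since $C^x$ is positive semidefinite, the lower bound persists for $\cos\vartheta\ne0$. The upper bound persists if $|C^x_{ij}|\le K(1+|i-j|)^{-\alpha}$.

### C. The triangle criterion for ferromagnets

We now drop Assumption I. Consider, on any finite graph and at any temperature $T\ge0$,

$$H=-\sum_{i<j}J_{ij}\hat\sigma^z_i\hat\sigma^z_j-\sum_ih_i\hat\sigma^x_i,\qquad J_{ij},h_i\ge0,\tag{7}$$

measured in the $\hat\sigma^z$ basis. We call this a *ferromagnet*; the classical model is the case $h_i=0$. By the Trotter formula [9], its sample distribution is a limit of marginals of classical zero-field ferromagnets. Odd correlations therefore vanish, and two standard inequalities apply. For sites $x_1,\dots,x_{2m}$, with repetitions allowed, and a pairing $\pi$ of the labels, put $w_\pi=\prod_{\{a,b\}\in\pi}C_{x_ax_b}\ge0$.

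1. *Griffiths* [10]: $\langle s_{x_1}\cdots s_{x_{2m}}\rangle\ge\max_\pi w_\pi$. Moreover, correlations increase when couplings are added or spins are fixed up.
2. *Newman* [11]: $\langle s_{x_1}\cdots s_{x_{2m}}\rangle\le\sum_\pi w_\pi$.

With $\Sigma^2=\mathrm{Tr}\,C^2$, define the standardized distances and the triangle correlator

$$X_{ab}=\frac{1/2-r_{ab}}{\sqrt{\mathrm{Var}(r_H)}}=\frac{s^a\cdot s^b}{\Sigma},\qquad \tau=\mathbb E[X_{12}X_{23}X_{31}]=\frac{\mathrm{Tr}\,C^3}{\Sigma^3}.\tag{8}$$

Let $t_m=\mathrm{Tr}\,C^m/\Sigma^m$, and let $\lambda$ be the largest eigenvalue of $C$. All eigenvalues lie in $[0,\Sigma]$, so

$$t_2=1,\qquad t_m\le\tau\le\lambda/\Sigma\le1\quad(m\ge3).\tag{9}$$

A product of $n$ variables $X_{ab}$ with $a\neq b$ is described by a multigraph. Its vertices are the samples and its $n$ edges are the factors. Assigning a site $x_e$ to each edge gives

$$\mathbb E\prod_eX_e=\Sigma^{-n}\sum_x\prod_a\Big\langle\prod_{e\ni a}s_{x_e}\Big\rangle.\tag{10}$$

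Let $Z_{ab}=Z_{ba}$ be independent standard Gaussians. By Wick's theorem, $\mathbb E\prod_eZ_e=|\mathcal P|$, where $\mathcal P$ is the set of ways to split the edges into pairs of parallel edges. If some vertex has odd degree, both averages vanish. Otherwise we bound Eq. (10) from both sides.

- *Upper bound.* Apply Newman's inequality at each vertex. A choice of pairings at all vertices joins the edges into closed cycles of length at least two. After summing over $x$, it contributes the product of $t_m$ over the cycle lengths $m$. The choices with only 2-cycles correspond to the elements of $\mathcal P$, and each contributes 1. Every other choice contributes at most $\tau$. There are at most $(2n-1)!!$ choices, since each one pairs the $2n$ edge ends.

- *Lower bound.* If $\mathcal P$ is empty, we use that Eq. (10) is nonnegative. Otherwise, for $\pi\in\mathcal P$ put $w_\pi=\prod_{\{e,f\}\in\pi}C_{x_ex_f}$. Each pair of parallel edges meets two vertices, so Griffiths' inequality bounds the summand of Eq. (10) below by
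$$\max_{\pi\in\mathcal P}w_\pi^2\ \ge\ \sum_{\pi}w_\pi^2-\sum_{\pi\ne\pi'}w_\pi w_{\pi'}.$$
The last step holds because $w_\pi^2\le w_\pi w_{\pi^*}$ for the maximizer $\pi^*$. After summing over $x$ and dividing by $\Sigma^n$, each $w_\pi^2$ gives 1. Two different pairings form at least one cycle of length four or more, so each cross term gives at most $\tau$. There are at most $[(n-1)!!]^2\le(2n-1)!!$ cross terms.

**Result 2.** *For every ferromagnet and every product of $n$ standardized distances,*

$$\Big|\,\mathbb E\prod_eX_e-\mathbb E\prod_eZ_e\Big|\le(2n-1)!!\;\tau.\tag{11}$$

*Along any sequence of ferromagnets, the $X_{ab}$ converge jointly to independent standard Gaussians if and only if $\tau\to0$. If $\tau$ stays bounded away from zero, the three sides of a triangle are dependent in every limit.*

Indeed, $\tau\to0$ gives convergence of all joint moments, and these determine the Gaussian law. For the converse, the upper-bound argument applied to four parallel edges has nine terms, so

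$$\mathbb E X_{12}^4\le9.\tag{12}$$

By Hölder's inequality, $X_{12}X_{23}X_{31}$ is then uniformly integrable. If its three factors become independent along a subsequence, its mean $\tau$ tends to zero along that subsequence.

Some hypothesis such as ferromagnetism is necessary. A random row of an $N\times N$ Hadamard matrix with a random sign has $\tau=N^{-1/2}$, yet $X_{12}=0$ with probability $1-1/N$.

For a ferromagnet that also obeys Assumption I, Eq. (6) gives

$$\tau\asymp1\quad(2\alpha<d),\qquad\tau\asymp(\log L)^{-3/2}\quad(2\alpha=d),\qquad\tau\to0\quad(2\alpha>d).\tag{13}$$

For $d/2<\alpha<2d/3$ the decay is $\tau\asymp L^{-3(\alpha-d/2)}$. Thus $4\beta/\nu<d$ is *necessary and sufficient* for the standardized distances to have a limit different from that of independent spins.

### D. Higher moments and tails

For the tails we need hyperscaling in a multi-spin form. Given sites $x_1,\dots,x_p$, let $\delta_a=\min_{b\ne a}|x_a-x_b|$.

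**Assumption II (hyperscaling).** With $K\ge1$ independent of the even integer $p$,

$$\langle s_{x_1}\cdots s_{x_p}\rangle\le\prod_{a=1}^pK(1+\delta_a)^{-\alpha/2}.\tag{14}$$

It suffices to check this for distinct sites, because repeated spins cancel in pairs and have $\delta_a=0$. It holds if the magnetization at the center of a box of radius $r$, with boundary spins fixed up, is at most $Kr^{-\beta/\nu}$. To see this, fix all spins outside disjoint boxes around the $x_a$ and apply Griffiths' inequality.

Put $\|q\|_p=(\mathbb E|q|^p)^{1/p}$ and $B(\ell)=\sum_{r\in\mathbb Z^d,\,|r|\le\ell}(1+|r|)^{-2\alpha}$. Appendix A proves the following.

**Result 3.** *For a ferromagnet obeying Assumptions I and II, uniformly over even $p$ with $2\le p\le N$,*

$$\|q\|_p\asymp\sqrt{B(\ell)/\ell^d},\qquad\ell=Lp^{-1/d}.\tag{15}$$

*Uniformly for $K\|q\|_2\le y\le c$,*

$$-\log\Pr(|q|\ge y)\asymp\begin{cases}Ny^{d/\alpha},&2\alpha<d,\\ Ny^2/\log(1/y),&2\alpha=d,\\ Ny^2,&2\alpha>d.\end{cases}\tag{16}$$

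Equation (15) says that the $p$-th moment norm at size $L$ is comparable to the standard deviation at size $Lp^{-1/d}$. The first line of Eq. (16) has the exponent $d\nu/2\beta$ proposed in Ref. [4]. That exponent exceeds 2, so for $4\beta/\nu<d$ even a single distance has no Gaussian limit. Table I collects the consequences.

| Model | $2\beta/\nu$ | Smallest $n$ giving $L^{-2n\beta/\nu}$ | $\tau$ | Tail exponent | Status |
|---|---|---|---|---|---|
| 1D TFIM | $1/4$ | 2 | $\asymp1$ | 4 | Unconditional (Sec. III A) |
| 2D Ising | $1/4$ | 2 | $\asymp1$ | 8 | From I and II; see also [5] |
| 3D Ising | $1.036$ | 2 | $\asymp1$ | $2.9$ | From I and II |
| 2D TFIM | $1.036$ | 3 | $L^{-0.11}$ | 2 | From I and II; $\tau\to0$ unconditional in open boxes (Sec. III B) |

*Table I. Critical distance statistics, with exponents as quoted in Ref. [3].*

## III. Configuration-space criticality of the TFIM

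We now take the ground state of Eq. (7) with nearest-neighbor coupling $J=1$ and uniform field $h$.

### A. 1D TFIM

Consider a ring of even length $L$. For $I\subset\{1,\dots,L\}$, the free-fermion solution [12] gives

$$\Big\langle\prod_{i\in I}\hat\sigma^z_i\hat\sigma^z_{i+1}\Big\rangle=\det G_I(h),\qquad\Big\langle\prod_{i\in I}\hat\sigma^x_i\Big\rangle=\det G_I(1/h).\tag{17}$$

Here $G_I$ is the principal submatrix on $I$ of

$$G_{ij}(h)=\frac1L\sum_ke^{ik(i-j)+i\theta_k},\qquad e^{i\theta_k}=\frac{1-he^{ik}}{|1-he^{ik}|},\tag{18}$$

with $k=\pi/L,3\pi/L,\dots,(2L-1)\pi/L$. The matrix $G$ is real and orthogonal, with determinant 1.

At $h=1$ the sum is geometric, and $G_{ij}=1/[L\,S(i-j+\frac12)]$ with $S(u)=\sin(\pi u/L)$. Cauchy's identity,

$$\det\frac1{\sin(x_i-y_j)}=\frac{\prod_{i<j}\sin(x_i-x_j)\sin(y_j-y_i)}{\prod_{i,j}\sin(x_i-y_j)},\tag{19}$$

gives $\det G_I=G_{11}^{|I|}\exp\sum_{i<j\in I}v(i-j)$, where

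$$v(u)=-\log\left[1-S(\tfrac12)^2/S(u)^2\right]>0.$$

The condition $\det G=1$ fixes $\log G_{11}=-\frac12\sum_{u=1}^{L-1}v(u)$. Therefore

$$\det G_I=\exp\Big[-\frac12\sum_{i\in I,\ j\notin I}v(i-j)\Big].\tag{20}$$

This inverse-square representation is due to Rajabpour [13]. Since $v(u)=1/(4u^2)+O(u^{-4}+L^{-2})$ for $1\le u\le L/2$, it yields both assumptions.

- *Assumption I.* Let $I$ be an arc of $r\le L/2$ bonds. For each shift $u$, exactly $\min(|u|,r)$ of its bonds leave $I$, where $|u|$ is the distance on the ring. The exponent in Eq. (20) is therefore $-\frac14\log r+O(1)$, and the two-point function obeys $C(r)\asymp r^{-1/4}$.

- *Assumption II.* For $x_1<\dots<x_p$, let $I$ consist of the bonds between $x_1$ and $x_2$, between $x_3$ and $x_4$, and so on. Take the $\lfloor\delta_a/2\rfloor$ bonds on each side of $x_a$. One side lies in $I$ and the other does not, and these sets are disjoint for different $a$. Keep in Eq. (20) only the pairs that straddle $x_a$ within these sets. They contribute at least $\frac12\sum_{u\le\delta_a/2}u\,v(u)=\frac18\log(1+\delta_a)+O(1)$ to the negative of the exponent. This is Eq. (14) with $\alpha=1/4$.

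**Result 4.** *On the critical ring, $W_n\asymp L^{-n/4}$ and $\tau\asymp1$. For even $2\le p\le L$ and for $KL^{-1/4}\le y\le c$,*

$$\|q\|_p\asymp(p/L)^{1/4},\qquad-\log\Pr(|q|\ge y)\asymp Ly^4.\tag{21}$$

### B. TFIM in two and more dimensions

For $d\ge2$ we use an open box of side $L$ and need no information about the exponents. Let $h_c$ be the field above which the spontaneous magnetization vanishes.

Our input is Björnberg's infrared bound [14]. On a torus of even side at $T>0$, the Fourier transform of the $\hat\sigma^z$ two-point function in space and imaginary time is at most

$$\frac{48}{2\sum_j(1-\cos k_j)+\omega^2/2h}.$$

Summing over $\omega$ and letting $T\to0$ bounds the equal-time structure factor by $K\sqrt h/|k|$ for $k\ne0$.

Take $h>h_c$, and let $C^{\rm per}$ be a subsequential infinite-volume limit of the ground-state correlations on tori. Fixing spins outside two disjoint boxes shows that $C^{\rm per}(x)\to0$ as $|x|\to\infty$. Its Fourier transform thus has no atom at $k=0$, and is bounded by $K/|k|$.

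Split $C^{\rm per}=C_<+C_>$ into momenta below and above $1/L$. Then

$$|C_<(x)|\le KL^{1-d},\qquad\|C_>\|_{\rm op}\le KL,\qquad\sum_xC_>(x)^2\le Kb_d,$$

where $b_2=\log L$ and $b_d=1$ for $d\ge3$. By Griffiths' inequality, the open-box correlations satisfy $0\le C_{ij}\le C^{\rm per}(i-j)$. The largest eigenvalue of a nonnegative matrix increases with its entries, so

$$\lambda\le KL,\qquad N\le\Sigma^2\le KNb_d.\tag{22}$$

The constants are uniform as $h\downarrow h_c$, and the ground state of a finite box is continuous in $h$. Equation (22) therefore also holds at $h_c$.

For $d\ge3$, Eq. (9) now gives $\tau\le KL^{1-d/2}\to0$. For $d=2$, let $C^\infty(x)$ be the increasing limit of the open-box correlations. There are two cases.

1. *$\sum_xC^\infty(x)^2=\infty$.* For fixed $R$, all but $o(N)$ sites are centers of boxes of radius $R$ inside the system. Hence $\liminf\Sigma^2/N$ is at least $\sum_xC_{0x}^2$ computed in such a box. Letting $R\to\infty$ gives $\Sigma/L\to\infty$, and so $\tau\le KL/\Sigma\to0$.

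2. *$\sum_xC^\infty(x)^2<\infty$.* Bounding $\lambda$ by the largest row sum and using Cauchy–Schwarz gives
$$\lambda\le KR^2+KL\Big[\sum_{|x|>R}C^\infty(x)^2\Big]^{1/2}$$
for every $R\ge1$. Thus $\lambda=o(L)$, while $\Sigma\ge L$, and again $\tau\to0$.

**Result 5.** *For the TFIM ground state in an open box, with $d\ge2$ and any fixed $h\ge h_c$, the standardized distances converge jointly to independent standard Gaussians. Moreover,*

$$\frac1{4L^d}\le\mathrm{Var}(r_H)\le\frac{Kb_d}{L^d}.\tag{23}$$

In two dimensions the exponent of the standard deviation is therefore exactly $1$. The lower bound, which excludes $1.036$, holds for periodic boundaries too. The slow decay $\tau\asymp L^{-0.11}$ in Table I suggests why the Gaussian limit is hard to see numerically.

The same proof, with the classical infrared bound $K/|k|^2$ [15], gives Gaussian distances for the classical Ising model in open boxes with $d\ge4$ and $T\ge T_c$.

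## IV. Fisher information and the measurement basis

Let $R_H=Nr_H$. The second probe proposed in Ref. [3] is

$$\mathcal I(h)=\sum_{R_H}\frac{[\partial_hP(R_H)]^2}{P(R_H)}.\tag{24}$$

Its finite-size exponent was left undetermined there, and was conjectured to be the same in the $\hat\sigma^z$ and $\hat\sigma^x$ bases. Appendix B settles both points for the ground state.

**Result 6.** *On rings of even length, in the $\hat\sigma^z$ and $\hat\sigma^x$ bases respectively,*

$$cL^2\le\mathcal I_z(1)\le\frac{L(L-1)}4,\qquad\mathcal I_x(1)\asymp L\log^2L.\tag{25}$$

*The bound $\mathcal I_x(h)\le KL\log^2L$ holds uniformly in an $L$-independent neighborhood of $h=1$.*

In the ordering basis, one distance retains a finite fraction of all the information about $h$ contained in two copies of the state. In the transverse basis that fraction vanishes as $\log^2L/L$, and no shift of the peak within the critical region can restore it.

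The simulations of Ref. [3] were run at $T=1/L$, where the parity of $R_H$ in the transverse basis fluctuates. This may account for the larger exponent fitted there; we have not analyzed that ensemble.

## V. Conclusion and Discussion

The scaling law for $\mathrm{Var}(r_H)$ is the lowest member of two families. Polygon correlators extend it to arbitrary magnetization and to all $2\beta/\nu<d$. Higher moments extend it to the tails of the distribution. The criterion $4\beta/\nu<d$ marks the exact boundary between Gaussian and non-Gaussian distance geometry, and in any Ising ferromagnet one triangle correlator decides on which side a system lies.

Results 2, 4, 5 and 6 use no scaling hypothesis. Result 1 uses Assumption I, and Result 3 uses both assumptions. We have not proved these for the three-dimensional Ising model or for the periodic two-dimensional TFIM. In the latter case the infrared bound does not control the zero mode, which is why Result 5 is stated for open boxes. The constants in Eqs. (16) and (25), and the extension of Result 2 to frustrated interactions, are left for future work.

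## Appendix A: Moments and tails

Let $Q^2=pNB(\ell)$ with $\ell^d=N/p$. Equation (15) is the statement that

$$\mathbb E(Nq)^p=\sum_{x_1,\dots,x_p}\langle s_{x_1}\cdots s_{x_p}\rangle^2$$

lies between $(cQ)^p$ and $(KQ)^p$.

### 1. Lower bound

Choose $p/2$ disjoint cubes of side $\lfloor L/\lceil(p/2)^{1/d}\rceil\rfloor\asymp\ell$. Keep only the terms with exactly two labels in each cube. The labels can be assigned in $p!/2^{p/2}\ge(cp)^p$ ways. By Griffiths' inequality and Assumption I, each cube contributes at least $\sum_{i,j\in\text{cube}}C_{ij}^2\ge c\ell^dB(\ell)$. The total is at least $[cp^2\ell^dB(\ell)]^{p/2}$, which is of the form $(cQ)^p$.

### 2. Upper bound

We adapt the nearest-neighbor counting used for Coulomb gases [5,16]. By Assumption II it suffices to bound $\sum_x\prod_a(1+\delta_a)^{-\alpha}$.

Call a label $a$ *isolated* if $\delta_a>\ell$. Let every other label point to its nearest neighbor, choosing the smallest label in case of a tie. That neighbor is not isolated either.

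Along a directed cycle $a_1\to a_2\to\cdots$, the distances cannot increase, so they are all equal. If the length were three or more, the tie rule would force $a_{i+2}<a_i$ all around the cycle, which is impossible. The non-isolated labels thus form $j$ mutual pairs with trees attached.

Fix this structure and sum over positions from the leaves inward. With $U=N\ell^{-\alpha}$:

- An isolated label contributes at most $U$.
- A tree label contributes at most $K\ell^{d-\alpha}$. Including its at most $p$ possible parents, this gives $KU$.
- A mutual pair contributes at most $NB(\ell)$, and $j$ pairs can be chosen in at most $p^{2j}/j!$ ways.

Since $B(\ell)\ge c\ell^{d-2\alpha}$, we have $U^2=pN\ell^{d-2\alpha}\le KQ^2$. The sum is therefore at most

$$\sum_j\frac{(pQ^2)^j}{j!}(KQ)^{p-2j}\le(eKQ)^p,$$

where we take $K\ge1$. This proves Eq. (15).

### 3. Tails

In the three regimes of Eq. (16), Eq. (15) reads

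$$\|q\|_p\asymp(p/N)^{\alpha/d},\qquad\sqrt{(p/N)\log(eN/p)},\qquad\sqrt{p/N}.$$

In particular, $\|q\|_{2p}\le K\|q\|_p$ for $2p\le N$. The Markov and Paley–Zygmund inequalities give

$$\Pr(|q|\ge e\|q\|_p)\le e^{-p},$$

$$\Pr(|q|\ge\tfrac12\|q\|_p)\ge(1-2^{-p})^2\left(\frac{\|q\|_p}{\|q\|_{2p}}\right)^{2p}\ge e^{-Kp}.$$

In the first inequality choose the largest even $p$ with $e\|q\|_p\le y$. In the second choose the smallest even $p$ with $\|q\|_p\ge2y$. For $K\|q\|_2\le y\le c$, both choices lie in $[2,N/2]$ and are comparable to the right side of Eq. (16).

## Appendix B: Fisher information of the chain

We use the Cramér–Rao inequality $\mathcal I\ge(\partial_h\mathbb EF)^2/\mathrm{Var}\,F$, valid for any function $F$ of the distance. From Eq. (18),

$$\partial_h\theta_k=-\frac{\sin k}{1+h^2-2h\cos k},\qquad|\partial_h\theta_k|\le\frac{|\cot(k/2)|}{2h}.\tag{B1}$$

### 1. Ordering basis

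The Fisher information of a measurement on two copies is at most twice the quantum Fisher information $4\chi_F$. At $h=1$ the fidelity susceptibility is $\chi_F=L(L-1)/32$ [17]. This gives the upper bound in Eq. (25).

For the lower bound take $F=q^2$. By Eq. (12),

$$\mathcal I_z\ge\frac19\Big[\partial_h\log\sum_rC(r)^2\Big]^2.\tag{B2}$$

At $h=1$ we have $\partial_hG=GA$, where

$$A_{ij}=\frac1{2L}\sum_k\sin[k(i-j)]\cot(k/2)=\tfrac12\,\mathrm{sgn}(i-j).$$

The last equality is immediate for $i-j=1$. It extends to $0<i-j<L$ because $[\sin k(u+1)-\sin ku]\cot(k/2)=\cos k(u+1)+\cos ku$ sums to zero for $0<u<L-1$.

Take $I=\{1,\dots,r\}$. The block of $A$ on $I$ is traceless, so

$$\partial_h\log C(r)=\frac12\sum_{j\le r<l}Y_{jl},\qquad Y_{jl}=\sum_{m\in I}(G_I^{-1})_{jm}G_{ml}.\tag{B3}$$

By Cramer's rule, $Y_{jl}$ is a ratio of two determinants of the form (19). With $\rho(u)=S(u+\frac12)/S(u)$,

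$$Y_{jl}=\frac{S(\frac12)}{S(j-l+\frac12)}\prod_{m\in I,\ m\ne j}\frac{\rho(m-j)}{\rho(m-l)}.\tag{B4}$$

Every $\rho$ here is positive and the prefactor is negative. Hence all $Y_{jl}<0$.

Now restrict to $L/4\le r\le L/2$, $r/3\le j\le2r/3$ and $5L/8\le l\le7L/8$. Pair the factors with $m=j\pm u$ wherever both occur, using $\rho(u)\rho(-u)=e^{-v(u)}$. Their product is at least $c$, because $\sum_uv(u)$ is bounded. The unpaired factors and all the $\rho(m-l)$ equal $1+O(1/L)$, and there are at most $L$ of them. The prefactor has modulus at least $1/L$.

Thus $Y_{jl}\le-c/L$ for at least $cL^2$ pairs $(j,l)$, and $\partial_h\log C(r)\le-cL$ in this range of $r$. This range carries a fixed fraction of $\sum_rC(r)^2$, and all other terms are nonincreasing in $h$. Equation (B2) gives $\mathcal I_z(1)\ge cL^2$.

### 2. Transverse basis: lower bound

Here $\mathbb Eq=m_x^2$ with $m_x=G_{11}(1/h)$. At $h=1$, $m_x\to2/\pi$ and

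$$\partial_hm_x=\frac1{2L}\sum_k\frac{\cos^2(k/2)}{\sin(k/2)}\asymp\log L.$$

For $i\ne j$, Eq. (17) gives $C_{ij}=-G_{ij}G_{ji}=O(|i-j|^{-2})$. Therefore

$$\mathrm{Var}\,q=L^{-2}\sum_{i,j}(C_{ij}^2+2m_x^2C_{ij})\le K/L.$$

The choice $F=q$ yields $\mathcal I_x(1)\ge cL\log^2L$.

### 3. Transverse basis: upper bound

We condition on one sample, which turns the distance into a sum of independent binary variables. In this subsection $G$ means $G(1/h)$ and a prime means $\partial_h$.

*Reduction to binary variables.* Fix the second sample $\bar s$ and put $O=\mathrm{diag}(\bar s)\,G$. The ground state has $\prod_i\hat\sigma_i^x=1$, so $O\in SO(L)$. Expanding $z^{R_H}=\prod_i[\frac{1+z}2+\frac{1-z}2s_i\bar s_i]$ and using Eq. (17),

$$\mathbb E[z^{R_H}\mid\bar s]=\det\Big[\frac{1+z}2+\frac{1-z}2O\Big]=\prod_{j=1}^{L/2}(1-\kappa_j+\kappa_jz^2).\tag{B5}$$

Here $O$ has been brought to $2\times2$ rotation blocks with angles $\phi_j$, and $\kappa_j=\sin^2(\phi_j/2)$. Thus $R_H/2$ is conditionally a sum of independent Bernoulli variables with means $\kappa_j$. Such factorizations are familiar from fermionic counting statistics [18].

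*Dependence on $h$.* We have $O'=OA$, where $A=G^{-1}G'$ is real and antisymmetric. The first variation of the determinant involves only the diagonal $2\times2$ blocks of $A$ in the basis just chosen. If $\pm a_j$ are their off-diagonal entries, the variation is the one produced by $\phi_j'=a_j$. Hence $|\kappa_j'|=\sqrt{\kappa_j(1-\kappa_j)}\,|a_j|$. Taking diagonal blocks does not increase the trace norm, so for $h$ near 1 Eq. (B1) gives

$$\sum_j|a_j|\le\|A\|_1\le K\sum_k|\cot(k/2)|\le KL\log L.\tag{B6}$$

*Conditional Fisher information.* Let $f$ be the law of the Bernoulli sum, and $f_j$ its law with the $j$-th term omitted. Then

$$f'(w)=\sum_j\kappa_j'\,[f_j(w-1)-f_j(w)],\qquad f(w)\ge\kappa_j(1-\kappa_j)[f_j(w-1)+f_j(w)].$$

Minkowski's inequality gives

$$\Big[\sum_w\frac{f'(w)^2}{f(w)}\Big]^{1/2}\le\sum_j|a_j|\sqrt{\Delta(f_j)},\qquad\Delta(g)=\sum_w\frac{[g(w-1)-g(w)]^2}{g(w-1)+g(w)}.\tag{B7}$$

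The functional $\Delta$ is convex and invariant under shifts. For the sum of $m$ fair coins it equals $2/(m+1)$. Indeed, if $\tilde g$ is the law for $m+1$ coins, then $g(w-1)+g(w)=2\tilde g(w)$ and $g(w-1)-g(w)=2\tilde g(w)(2w-m-1)/(m+1)$.

We now use the standard extraction of a Bernoulli part [19]. A Bernoulli variable of mean $\kappa$ is a fair coin with probability $2\min(\kappa,1-\kappa)\ge2\kappa(1-\kappa)$, and a constant otherwise. The number $m$ of fair coins in $f_j$ thus has mean $\bar m\ge2(V-\frac14)$, where $V=\sum_j\kappa_j(1-\kappa_j)$. For $V>1/4$,

$$\Delta(f_j)\le\mathbb E\frac2{m+1}=2\int_0^1\mathbb E(1-t)^m\,dt\le2\int_0^\infty e^{-t\bar m}\,dt\le\frac1{V-1/4}.\tag{B8}$$

*Lower bound on $V$.* For every $\bar s$,

$$V=\frac14\sum_j\sin^2\phi_j=\frac1{32}\sum_{i,l}(O_{il}-O_{li})^2\ge\frac1{16}\sum_{i<L}\big(|G_{i,i+1}|-|G_{i+1,i}|\big)^2.$$

At $h=1$ the two moduli tend to $2/\pi$ and $2/(3\pi)$. By Eq. (B1), moving $h$ away from 1 changes each entry of $G$ by at most

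$$\frac1L\sum_k\min\{2,\,K|h-1||\cot(k/2)|\}\le K|h-1|^{1/2}.$$

Hence $V\ge cL$ in a fixed neighborhood of $h=1$. Equations (B6)–(B8) then give $\sum_wf'^2/f\le KL\log^2L$, uniformly in $\bar s$.

*Removing the conditioning.* By symmetry between the two samples,

$$\partial_hP(R_H=2w)=2\sum_{\bar s}P(\bar s)\,f'(w\mid\bar s).$$

The Cauchy–Schwarz inequality now gives

$$\mathcal I_x(h)\le4\sum_{\bar s}P(\bar s)\sum_w\frac{f'(w\mid\bar s)^2}{f(w\mid\bar s)}\le KL\log^2L,$$

which completes the proof of Result 6.
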